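\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb R}
\newcommand{\mh}{\mathbb H}
\newcommand{\md}{\mathbb D}
\newcommand{\ms}{\mathbb S}
\newcommand{\mca}{\mathcal A}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\intx}{\overset{\circ}{X}}
\newcommand{\dvol}{d\operatorname{vol}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\title[Inverse scattering with separated data]{Inverse Scattering with Separated Sources and Observations on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the scattering matrix at all energies, with sources and observations on separated open subsets of the boundary, does not determine an asymptotically hyperbolic manifold. In every dimension there are arbitrarily many non-isometric metrics, arbitrarily close to the hyperbolic one, with the same data between two given disjoint caps. The hyperbolic plane itself is nevertheless determined by the data between any two arcs. On the disk, a pair of separated sets determines every metric if and only if the sets interlace.
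\end{abstract}
\maketitle

\section{Introduction}

The metric $g_{\mh}=4(1-|z|^2)^{-2}|dz|^2$ of the hyperbolic space $\mh^{n+1}$ becomes smooth on the closed unit ball when it is multiplied by the square of a defining function of the sphere. More generally, let $X$ be a compact connected $C^\infty$ manifold with boundary, of dimension $n+1\geq 2$, and let $x$ be a boundary defining function. A metric $g$ on the interior $\intx$ is \emph{asymptotically hyperbolic} if
\begin{equation}\label{ah}
x^2g \text{ extends to a $C^\infty$ metric on } X, \quad\text{and}\quad |dx|_{x^2g}=1 \text{ on } \p X.
\end{equation}
The conformal class of $h_0=x^2g|_{T\p X}$ is the conformal infinity of $g$. We fix a representative $h_0$, which fixes $x$ modulo $O(x^2)$.

Let $\Delta_g$ be the positive Laplacian. By \cite{JS,GZ}, for $\la\in\mr\setminus 0$ and $f\in C^\infty(\p X)$ there is exactly one $u$ such that
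\[
\Big(\Delta_g-\frac{n^2}4-\la^2\Big)u=0,\qquad u=x^{\frac n2+i\la}F_++x^{\frac n2-i\la}F_-,\qquad F_\pm\in C^\infty(X),\quad F_+|_{\p X}=f.
\]
The scattering matrix is $\mca(\la)f=F_-|_{\p X}$. Given nonempty open sets $\Gamma_-,\Gamma_+\subset\p X$, where waves are sent and observed respectively, we set
\[
\mca_{\Gamma_-,\Gamma_+}(\la):C_0^\infty(\Gamma_-)\longrightarrow C^\infty(\Gamma_+),\qquad f\longmapsto (\mca(\la)f)|_{\Gamma_+}.
\]
We say that two manifolds \emph{have the same data on} $(\Gamma_-,\Gamma_+)$ if $\Gamma_-\cup\Gamma_+$ is identified with an open subset of both boundaries, the representatives $h_0$ agree there, and the operators $\mca_{\Gamma_-,\Gamma_+}(\la)$ agree for all $\la\in\mr\setminus 0$. The inverse problem with partial data asks which pairs of sets determine $(X,g)$.

S\'a Barreto \cite{SB} solved it for $\Gamma_-=\Gamma_+=\p X$ by adapting the boundary control method of Belishev and Kurylev \cite{BK}. Hora and S\'a Barreto localized this result.

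\begin{thm}[\cite{HS}]\label{known}
Two asymptotically hyperbolic manifolds with the same data on $(\Gamma,\Gamma)$, for a nonempty open set $\Gamma$, are isometric by a map which is the identity on $\Gamma$.
\end{thm}

They later treated certain disjoint sets whose closures meet \cite{HS2}. We consider \emph{separated} sets, that is, sets with disjoint closures.

On compact manifolds the analogous question has been studied for the wave equation. Lassas and Oksanen proved uniqueness when the closures meet \cite{LO1}, and for separated sets under exact controllability or a lower bound for eigenfunctions \cite{LO2}. For closed manifolds, Ylinen \cite{Y} recently proved uniqueness under a much weaker lower bound, and gave counterexamples in its absence. At a fixed frequency, uniqueness for smooth metrics in dimensions at least three from a single patch is the subject of the preprint \cite{OA}. Counterexamples for disjoint sets are due to Daud\'e, Kamran and Nicoleau \cite{DKN2}, while Imanuvilov, Uhlmann and Yamamoto \cite{IUY} recovered a potential on a planar domain from suitably arranged disjoint arcs.

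In scattering theory the spectrum is continuous and the energy of an incoming wave is known. One might therefore hope for uniqueness, at least when the geodesic flow is as simple as possible and the two sets cover almost all of the boundary. Our main result is that this is false.

\begin{thm}\label{main}
Let $n\geq1$, let $B_-,B_+\subset\ms^n$ be any two disjoint closed round caps, and let $\Gamma_\pm\subset B_\pm$ be open. For every $M$ there exist $M$ pairwise non-isometric asymptotically hyperbolic metrics on the ball, all with the standard conformal infinity, which have the same data on $(\Gamma_-,\Gamma_+)$.

They are equal to $g_{\mh}$ on the two hyperbolic half-spaces spanned by $B_\pm$. They can be chosen with $x^2g$ in any $C^\infty$ neighborhood of $x^2g_{\mh}$, and in particular with sectional curvatures as close to $-1$ as we please.
\end{thm}

Thus the examples are simply connected, they have no trapped geodesics and no conjugate points, and the band between $\Gamma_-$ and $\Gamma_+$ may be arbitrarily thin. They also have the same resonances, see Corollary \ref{reson}.

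Theorem \ref{main} says that the data are not injective on any neighborhood of $g_{\mh}$. In spite of this, the hyperbolic plane is determined by them, no matter how small the sets are and where they lie.

\begin{thm}\label{rigid}
Let $\Gamma_-,\Gamma_+\subset\ms^1$ be any nonempty disjoint open sets. An orientable asymptotically hyperbolic surface with the same data as $\mh^2$ on $(\Gamma_-,\Gamma_+)$ is isometric to $\mh^2$, by a map which is the identity on $\Gamma_-\cup\Gamma_+$.
\end{thm}

Nothing is assumed here about the curvature or the genus of the surface, or about its metric near $\Gamma_\pm$. For general metrics on the disk we can say exactly which separated sets suffice. We say that $\Gamma_-,\Gamma_+\subset\ms^1$ \emph{interlace} if there are four distinct points which, in their cyclic order, belong alternately to $\Gamma_-$ and $\Gamma_+$.

\begin{thm}\label{class}
Let $\Gamma_-,\Gamma_+\subset\ms^1$ be nonempty open sets with disjoint closures. The data on $(\Gamma_-,\Gamma_+)$ determine every asymptotically hyperbolic metric on the disk up to isometry if and only if $\Gamma_-$ and $\Gamma_+$ interlace. In that case uniqueness holds among all orientable asymptotically hyperbolic surfaces, and the isometry is the identity on $\Gamma_-\cup\Gamma_+$.
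\end{thm}

We do not know whether Theorems \ref{rigid} and \ref{class} have analogues for $n\geq2$.

The proof of Theorem \ref{main} rests on a coincidence between products of transfer matrices of an ordinary differential equation. Such coincidences were introduced into the problem with disjoint data by Ylinen \cite{Y}, for compact warped products. The one we use comes from the classical homometric sets $U+V$ and $U-V$, see \cite{RS}. The new ingredient is a deformation of $\mh^{n+1}$ in which the one-dimensional problem runs along a geodesic, and in which the two ends are hyperbolic half-spaces that reflect nothing. These metrics are of St\"ackel type. Other asymptotically hyperbolic metrics of this type were studied in \cite{DKN1,Go}.

For Theorems \ref{rigid} and \ref{class} we continue the data to the energy at which the equation is conformally invariant. There we recover the conformal structure, as one does for the Dirichlet-to-Neumann map \cite{LU}, and we obtain exact linear identities for the conformal factor. Theorem \ref{rigid} combines these with the classical logarithmic convexity of Green's function in the potential. Theorem \ref{class} uses holomorphic phases with a nondegenerate critical point, an idea of Bukhgeim \cite{Bu} which was applied to disjoint arcs in \cite{IUY}.

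We shall need the following facts about the resolvent $R(s)=(\Delta_g-s(n-s))^{-1}$, whose kernel with respect to $\dvol_g$ is denoted by $R(s;z,z')$. Let $\Omega$ be the set of $s\neq\frac n2$ with $\re s\geq\frac n2$ such that $s(n-s)$ is not one of the finitely many eigenvalues of $\Delta_g$. It is connected and contains $[n,\infty)$. By Mazzeo and Melrose \cite{MM}, the function
\begin{equation}\label{norm}
x(z)^{-s}x(z')^{-s}R(s;z,z')
\end{equation}
is $C^\infty$ on $X\times X$ minus the diagonal, and is holomorphic in $s$ near $\Omega$. Let $K(s;y,y')$ be its restriction to distinct points $y,y'\in\p X$. By \cite{JS,GZ}, the kernel of $\mca(\la)$ with respect to $\dvol_{h_0}$ is equal off the diagonal to $(2s-n)K(s;y,y')$, where $s=\frac n2-i\la$. Hence, by analytic continuation, if $\Gamma_\pm$ are disjoint and the representatives agree on them,
\begin{equation}\label{equiv}
\begin{gathered}
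\text{two manifolds have the same data on }(\Gamma_-,\Gamma_+)\text{ if and only if}\\
\text{their kernels $K(s)$ agree on $\Gamma_-\times\Gamma_+$ for all real $s>n$.}
\end{gathered}
\end{equation}
In that case the kernels agree at $s=n$ as well.

\section{The Transmission Coefficient}

In this section we construct many different media on the line which transmit waves in the same way. It will be essential that they do so for all values of the other parameters in the equation.

Fix $\eta>0$, $\delta>0$ and an integer $N\geq2$, and choose $\ell>0$ with $10^N\ell<\eta$. Let
\[
b(t)=\delta\exp\Big(-\frac1{1-9t^2/\ell^2}\Big)\ \text{ if }|t|<\frac\ell3,\qquad b(t)=0\ \text{ otherwise}.
\]
For $e=(e_1,\dots,e_N)\in\{1,2\}^N$ we define
\begin{equation}\label{profile}
C_e=\Big\{\sum_{j=1}^N d_j10^{j-1}:\ d_j\in\{0,e_j,3\}\Big\},\qquad a_e(t)=1+\sum_{c\in C_e}b(t-\ell c).
\end{equation}
The $3^N$ bumps have disjoint supports, all contained in $(-\eta,\eta)$.

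\begin{prop}\label{line}
Let $p$ and $r$ be positive $C^\infty$ functions on $(0,\infty)$ with $p(1)=1$, and let $f\in C_0^\infty((-\infty,-\eta))$. Let $u\in H^1(\mr)$ be the solution of
\begin{equation}\label{ode}
-(p(a_e)u')'+r(a_e)u=f.
\end{equation}
Then the restriction of $u$ to $(\eta,\infty)$ does not depend on $e$.
\end{prop}

\begin{proof}
The solution exists and is unique by the Lax--Milgram lemma. Put $\kappa=r(1)^{1/2}$. Let $a$ be a positive smooth function with $a-1$ compactly supported. On each side of $\supp(a-1)$, a solution of $-(p(a)u')'+r(a)u=0$ has the form $\alpha e^{\kappa t}+\beta e^{-\kappa t}$. The transfer matrix $P$ of $a$ maps the vector $(\alpha,\beta)$ on the left to the one on the right. The Wronskian is constant, so $\det P=1$. The transfer matrix of $a(\cdot-c)$ is
\[
P_c=\begin{pmatrix}P_{11}&e^{-2\kappa c}P_{12}\\ e^{2\kappa c}P_{21}&P_{22}\end{pmatrix}.
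\]
Place three copies of $a-1$ at $0$, $d$ and $d+d'$, with $d,d'$ larger than the diameter of the support. The resulting transfer matrix is $T=P_{d+d'}P_dP_0$. Multiplying out gives
\begin{equation}\label{three}
\begin{aligned}
T_{11}&=P_{11}^3+P_{12}P_{21}\big(P_{11}(e^{-2\kappa d}+e^{-2\kappa d'})+P_{22}e^{-2\kappa(d+d')}\big),\\
T_{22}&=P_{22}^3+P_{12}P_{21}\big(P_{22}(e^{2\kappa d}+e^{2\kappa d'})+P_{11}e^{2\kappa(d+d')}\big).
\end{aligned}
\end{equation}
Since $P_{12}P_{21}=P_{11}P_{22}-1$, the diagonal of $T$ depends only on the diagonal of $P$ and on the unordered pair $\{d,d'\}$.

The function $a_e$ is obtained from $1+b$ by repeating this operation $N$ times. At step $j$ we have $(d,d')=10^{j-1}\ell\,(e_j,3-e_j)$, and the unordered pair does not depend on $e_j$. By induction, the diagonal of the transfer matrix $T$ of $a_e$ does not depend on $e$.

Now let $u$ solve \eqref{ode}. As $u$ decays at $-\infty$, between $\supp f$ and the first bump it is equal to $\alpha e^{\kappa t}+\beta_fe^{-\kappa t}$, where
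\[
\beta_f=\frac1{2\kappa}\int e^{\kappa t}f(t)\,dt.
\]
As $u$ decays at $+\infty$, it is equal to $\beta'e^{-\kappa t}$ after the last bump. From $(\alpha,\beta_f)=T^{-1}(0,\beta')$ we get $T_{11}\beta'=\beta_f$. This holds for every $f$, so $T_{11}\neq0$. Therefore $u=T_{11}^{-1}\beta_fe^{-\kappa t}$ for $t>\eta$, which does not depend on $e$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We now embed \eqref{ode} in a deformation of the hyperbolic space. Let $X$ be the closed ball. In the half-space model we write a point as $e^t(\cos\phi,\omega\sin\phi)$, where the first entry is the height, $t\in\mr$, $0\leq\phi<\frac\pi2$ and $\omega\in\ms^{n-1}$. This identifies $\intx$ with $\mr\times Y$, where $Y$ is an open hemisphere of $\ms^n$. It identifies $X$, minus the two points $t=\pm\infty$, with $\mr\times\overline Y$. When $n=1$ we let $\phi$ range over $(-\frac\pi2,\frac\pi2)$ and omit all terms involving $\omega$.

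After a M\"obius transformation we may assume that $B_\pm=\p X\cap\{\pm t\geq\eta\}$ for some $\eta>0$. We write $X_\pm=\intx\cap\{\pm t>\eta\}$. For a positive function $a\in C^\infty(\mr)$ with $a-1$ compactly supported in $(-\eta,\eta)$, we define
\begin{equation}\label{metric}
g_a=\big(a(t)+\tau\big)\big(a(t)\,dt^2+d\phi^2\big)+a(t)\,\tau\,d\omega^2,\qquad \tau=\tan^2\phi.
\end{equation}
Where $a=1$ this is $(dt^2+d\phi^2+\sin^2\phi\,d\omega^2)/\cos^2\phi=g_{\mh}$. We will show that the metrics $g_{a_e}$ have the required properties. The proof has three steps.

\begin{lemma}\label{isah}
The metric $g_a$ is asymptotically hyperbolic and has the standard conformal infinity. If $a\to1$ in $C^\infty$, its compactification tends to that of $g_{\mh}$ in $C^\infty(X)$, and its sectional curvatures tend to $-1$ uniformly.
\end{lemma}

\begin{proof}
Near the points $t=\pm\infty$ we have $g_a=g_{\mh}$. Elsewhere $x=\cos\phi$ is a boundary defining function, and
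\begin{equation}\label{compact}
x^2g_a=a\big(1+(a-1)x^2\big)dt^2+a\,g_{\ms^n}+(1-a)\,dx^2.
\end{equation}
This tensor is $C^\infty$ on $\mr\times\overline Y$, including the axis $\phi=0$. It is positive definite, since the coefficient of $d\phi^2$ is $a\cos^2\phi+\sin^2\phi$. At $x=0$ it is equal to $dx^2+a(dt^2+d\omega^2)$. This gives \eqref{ah}, and shows that the conformal infinity does not depend on $a$. The convergence is clear from \eqref{compact}.

Finally, the sectional curvatures of a metric $x^{-2}\bar g$ are $-|dx|^2_{\bar g}$ plus $x$ times a smooth expression in the $2$-jets of $x$ and $\bar g$. So they converge uniformly.
\end{proof}

Next we separate variables. Let $R_e(s)$ be the resolvent of $g_{a_e}$.

\begin{prop}\label{same}
For $s>n$, the restriction of $R_e(s;z,z')$ to $X_+\times X_-$ does not depend on $e$.
\end{prop}

\begin{proof}
Write $a=a_e$ and $\gamma=s(s-n)>0$. Let $d\mu=\tau^{(n-1)/2}d\phi\,d\omega$, which is the volume form of the smooth metric $d\phi^2+\tau\,d\omega^2$ on $Y$. Then $\dvol_{g_a}=a^{n/2}(a+\tau)\,dt\,d\mu$. Since $\frac{a+\tau}{a\tau}=\frac1a+\frac1\tau$, the quadratic form of $\Delta_{g_a}+\gamma$ is
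\begin{equation}\label{form}
Q(u)=\int_\mr a^{n/2}\Big(\frac1a\|\p_tu\|^2+\frac1a\,L(u(t))+M(u(t))+\gamma a\|u\|^2\Big)dt.
\end{equation}
Here $\|\cdot\|$ is the norm of $L^2(Y,d\mu)$, and
\[
L(\psi)=\int_Y|d_\omega\psi|^2d\mu,\qquad
M(\psi)=\int_Y\Big(|\p_\phi\psi|^2+\frac1\tau|d_\omega\psi|^2+\gamma\tau|\psi|^2\Big)d\mu.
\]
The forms $L$ and $M$ do not involve $a$. The metric is complete, so the domain of $Q$ is the completion $H^1$ of $C_0^\infty(\intx)$.

Let $\mathcal V$ be the completion of $C_0^\infty(Y)$ with respect to $L+M+\|\cdot\|^2$. It embeds compactly in $L^2(Y,d\mu)$, by Rellich's theorem and because $\tau\to\infty$ at $\p Y$. So the elliptic operator defined by $L+M$ has discrete spectrum. Its eigenspaces are invariant under rotations in $\omega$, and we can diagonalize the Laplacian in $\omega$ on each of them. We obtain an orthonormal basis $\psi_k\in\mathcal V$ of $L^2(Y,d\mu)$ and numbers $\nu_k,\mu_k\geq0$, all independent of $a$, such that
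\[
L(\psi,\psi_k)=\nu_k\langle\psi,\psi_k\rangle,\qquad M(\psi,\psi_k)=\mu_k\langle\psi,\psi_k\rangle,\qquad\psi\in\mathcal V.
\]

Let $f\in C_0^\infty(X_-)$ and $u=R_e(s)f\in H^1$. By \eqref{form}, the function $u_k(t)=\langle u(t),\psi_k\rangle$ belongs to $H^1(\mr)$. Testing the equation for $u$ against $\chi(t)\psi_k\in H^1$, with $\chi\in C_0^\infty(\mr)$, we find
\[
-(a^{n/2-1}u_k')'+a^{n/2}\Big(\frac{\nu_k}a+\mu_k+\gamma a\Big)u_k=\big\langle(1+\tau)f(t),\psi_k\big\rangle.
\]
On the right hand side we used that $a=1$ on $\supp f$. This equation is of the form \eqref{ode}, with $p$, $r$ and the source independent of $e$. By Proposition \ref{line}, $u_k(t)$ does not depend on $e$ when $t>\eta$. As this holds for all $k$, neither does $u|_{X_+}$.
\end{proof}

It remains to tell the metrics apart.

\begin{lemma}\label{different}
If $g_{a_e}$ and $g_{a_{e'}}$ are isometric, then either $e'=e$, or $e'_j=3-e_j$ for all $j$.
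\end{lemma}

\begin{proof}
Write $a=a_e$. Let $Z$ be the closed set of points which have no neighborhood of constant curvature $-1$. We claim that $Z$ is the union of the slabs $\{|t-\ell c|\leq\ell/3\}$, $c\in C_e$. It is clearly contained in this union.

Every point lies on a surface $\{\omega=\pm\omega_0\}$. If $n=1$ this is the whole manifold. Otherwise it is the fixed set of a group of isometries, so it is totally geodesic. Its metric is $W(dv^2+d\phi^2)$, where $W=a+\tau$ and $dv=\sqrt a\,dt$. Using $\tau_\phi^2=4\tau(1+\tau)^2$ and $\tau_{\phi\phi}=2+8\tau+6\tau^2$, we find that its curvature $k$ satisfies
\begin{align*}
-2W^3(k+1)&=W(a_{vv}+\tau_{\phi\phi})-a_v^2-\tau_\phi^2-2W^3\\
&=\tau\,(a_{vv}-6a^2+8a-2)+(aa_{vv}+2a-a_v^2-2a^3).
\end{align*}
Suppose that $k=-1$ near an interior point of a slab. Then both parentheses in the last line vanish on an interval. Eliminating $a_{vv}$ gives $a_v^2=4a(a-1)^2$ there. Since $a$ is real analytic in the interior of the slab, this identity holds at the center of the bump, where $a_v=0$ and $a>1$. This contradiction proves the claim.

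The slabs are thus the components of $Z$. Two of them are consecutive exactly when they both border one component of $\intx\setminus Z$. We have $g_a\geq a^2dt^2$, with equality along the axis. So the distance between consecutive slabs, with $c<c'$, is $\ell(c'-c-\frac23)$.

It follows that an isometry preserves or reverses the sequence of gaps of $C_e$. Since all these sets have minimum $0$, either $C_{e'}=C_e$ or $C_{e'}=\max C_e-C_e$. Comparing decimal digits gives the result.
\end{proof}

We can now finish the proof of Theorem \ref{main}. Choose $N$ with $2^{N-1}\geq M$, and consider the metrics $g_{a_e}$ with $e_N=1$. They are pairwise non-isometric by Lemma \ref{different}. By Lemma \ref{isah} they are as close to $g_{\mh}$ as we wish if $\delta$ is small, and we may use the same representative $h_0$ for all of them. They coincide near $B_-\cup B_+$, so their defining functions agree there modulo $O(x^2)$. By Proposition \ref{same} and the symmetry of the resolvent, they have the same kernel $K(s)$ on $\Gamma_-\times\Gamma_+$ for $s>n$. The theorem follows from \eqref{equiv}. \qed

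\medskip

The tensor \eqref{compact} is invariant under $x\mapsto-x$. So the metrics are even in the sense of Guillarmou \cite{Gu}, and their resolvents continue meromorphically to $\mathbb C$ with poles of finite rank. These poles are the resonances.

\begin{cor}\label{reson}
The metrics $g_{a_e}$ have the same resonances, and the corresponding polar Laurent coefficients of their resolvents have the same rank.
\end{cor}

\begin{proof}
A polar coefficient at $s_0$ has a symmetric kernel, and its range is annihilated by a power of $\Delta_g-s_0(n-s_0)$. By unique continuation and induction on this power, restriction to any nonempty open set is injective on the range. So the rank does not change if the kernel is restricted to $X_+\times X_-$. There it is independent of $e$, by Proposition \ref{same} and analytic continuation.
\end{proof}

\section{The Integral Identities on Surfaces}\label{surf}

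From now on $n=1$. In this section $(X_1,g_1)$ is an asymptotically hyperbolic disk and $(X_2,g_2)$ is an orientable asymptotically hyperbolic surface. We assume that they have the same data on a pair of nonempty disjoint open sets $(\Gamma_-,\Gamma_+)$, in any position. Our goal is to extract what the data say at $s=1$, to first order in $s$. We begin with the conformal structure.

\begin{prop}\label{conf}
There is a conformal diffeomorphism $X_2\to X_1$, smooth up to the boundary, which is the identity on $\Gamma_-\cup\Gamma_+$.
\end{prop}

\begin{proof}
The metric $x^2g_j$ makes $X_j$ a compact bordered Riemann surface. By conformal invariance $R_j(1)$ is its Dirichlet Green's function $G$. Let $\xi+i\upsilon$ be a holomorphic coordinate in which the boundary is $\{\upsilon=0\}$. By \eqref{ah} we have $x=m\upsilon+O(\upsilon^2)$, where $m|d\xi|$ is the arc length $dy$ of $h_0$. Hence
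\begin{equation}\label{density}
K_j(1;y,y')\,dy\,dy'=\p_\upsilon\p_{\upsilon'}G\;|d\xi|\,|d\xi'|.
\end{equation}
Identify $X_1$ with the closed upper half-plane, with boundary coordinate $\alpha$, in such a way that $\infty\notin\Gamma_-\cup\Gamma_+$. By \eqref{equiv}, on $\Gamma_-\times\Gamma_+$ the density \eqref{density} is equal, for both surfaces, to
\begin{equation}\label{flat}
\frac{|d\alpha|\,|d\alpha'|}{\pi(\alpha-\alpha')^2},\qquad \alpha=\alpha(y),\quad\alpha'=\alpha(y').
\end{equation}

Let $\widehat X$ be the double of $X_2$, which is a compact connected Riemann surface. For $y'\in\Gamma_+$, the Poisson kernel $\p_{\upsilon'}G(\cdot,y')$ of $X_2$ extends by odd reflection to a harmonic function on $\widehat X\setminus\{y'\}$. Applying $2i\p$ to it gives a meromorphic one-form $\omega_{y'}$, whose only pole is a double pole at $y'$, and whose restriction to $\p X_2$ is $\p_\upsilon\p_{\upsilon'}G\,d\xi$. So on a fixed arc $I\subset\Gamma_-$,
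\[
\omega_{y'}=c(y')\frac{d\alpha}{(\alpha-\alpha')^2},\qquad c(y')\neq0.
\]
Taking reciprocals, the vector fields $(\alpha-\alpha')^2\p_\alpha$ on $I$ extend meromorphically to $\widehat X$. Using three values of $\alpha'$, we see that $\p_\alpha$ and $\alpha\p_\alpha$ extend too. Their quotient is a meromorphic function $A$ with $A=\alpha$ on $I$, and therefore
\[
\omega_{y'}=c(y')\frac{dA}{(A-\alpha')^2}\quad\text{on }\widehat X.
\]
The right hand side has a pole of order $k+1$ at each zero of $A-\alpha'$ of order $k$. Hence $A-\alpha'$ has exactly one zero, which is simple and is located at $y'$. So $A$ is a biholomorphism onto the Riemann sphere, and $A=\alpha$ on $\Gamma_+$.

Since $A$ is real on $I$, it carries the reflection of $\widehat X$ to complex conjugation. Thus $A$ or $\overline A$ maps $X_2$ conformally onto the closed upper half-plane. Finally, for any $y\in\Gamma_-$, \eqref{flat} shows that $(A(y)-\alpha')^2/(\alpha(y)-\alpha')^2$ is independent of $\alpha'$ in an interval. So $A(y)=\alpha(y)$.
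\end{proof}

We may therefore assume that both surfaces are the closure of the unit disk $\md$, and that $g_j=\sigma_j|dz|^2$. Let $\rho(z)=\frac12(1-|z|^2)$. By \eqref{ah}, $\rho^2\sigma_j$ is smooth on $\overline\md$ and is equal to $1$ on $\p\md$. Hence
\begin{equation}\label{q}
q=\sigma_2-\sigma_1\quad\text{satisfies}\quad|q|\leq C/\rho.
\end{equation}
All integrals below are over $\md$, with respect to Euclidean area.

For $s\geq1$, the kernel $G_j(s;z,z')=R_j(s;z,z')$ is the positive Green's function of
\[
H_j=\Delta+s(s-1)\sigma_j,
\]
where $\Delta$ is the positive Euclidean Laplacian. These operators obey the maximum principle. We now use $\rho$ in place of $x$ in \eqref{norm}. On $\Gamma_-\times\Gamma_+$ this multiplies $K_1$ and $K_2$ by the same factor, so they remain equal. We also set
\[
E_j(s;w,y)=\lim_{z\to y}\rho(z)^{-s}G_j(s;w,z),\qquad w\in\md,\quad y\in\p\md.
\]
For $s=1$ this is the Poisson kernel $P_y(w)$ of the disk.

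Let $D=D(z,w)=|z-w|+\rho(z)+\rho(w)$. According to \cite{MM}, the kernel $G_j$ is the sum of three terms. The first is supported where the hyperbolic distance is bounded, and has a uniform logarithmic singularity on the diagonal. The other two are bounded multiples of $(\rho(z)\rho(w)/D^2)^s$ and of $(\rho(z)\rho(w))^s$. Thus, uniformly for $1\leq s\leq2$,
\begin{equation}\label{green}
0<G_j(s;z,w)\leq C\Big(\frac{\rho(z)\rho(w)}{D^2}\Big)^s\Big(1+\log\frac D{|z-w|}\Big).
\end{equation}

\begin{lemma}\label{limit}
Let $1\leq s\leq2$, and let
\[
I_{ij}(z,z')=\int G_i(s;z,w)\,q(w)\,G_j(s;w,z').
\]
For fixed $z'\in\md$, this is continuous in $z$ and tends to $0$ at $\p\md$. If $y\neq y'$ are in $\p\md$, then
\[
\lim_{z\to y,\ z'\to y'}\rho(z)^{-s}\rho(z')^{-s}I_{ij}(z,z')=\int q\,E_i(s;\cdot,y)E_j(s;\cdot,y'),
\]
and the right hand side is continuous in $s\in[1,2]$.
\end{lemma}

\begin{proof}
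Continuity in the interior follows from \eqref{q} and \eqref{green}. Suppose that $|z-z'|\geq2c>0$. If $|w-z'|\geq c$, then $\rho(z')^{-s}G_j(s;w,z')\leq C\rho(w)^s$. Since $1+\log r\leq r$ and $\rho(w)\leq D$, the normalized integrand is then bounded by
\[
C\,\frac{\rho(w)^{2s-1}}{D^{2s}}\,\frac D{|z-w|}\leq\frac C{|z-w|}.
\]
If $|w-z'|<c$ we exchange $z$ and $z'$. So the normalized integrands are bounded in $L^{3/2}(\md)$, uniformly in $s$, $z$ and $z'$. The remaining assertions follow from this bound and Vitali's convergence theorem.
\end{proof}

Let $\zeta=\zeta(z)$ be a M\"obius map from $\md$ to the upper half-plane which is finite on $\Gamma_-\cup\Gamma_+$. For $y\in\Gamma_-$ and $y'\in\Gamma_+$, with $\alpha=\zeta(y)$ and $\alpha'=\zeta(y')$, we define
\[
\theta_{y,y'}(z)=\arg(\zeta-\alpha')-\arg(\zeta-\alpha),
\]
with arguments in $(0,\pi)$. Then
\begin{equation}\label{sine}
|\sin\theta_{y,y'}|=\frac{|\alpha-\alpha'|\im\zeta}{|\zeta-\alpha|\,|\zeta-\alpha'|}=\frac{|y-y'|\,\rho(z)}{|z-y|\,|z-y'|}.
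\end{equation}
Together with \eqref{q}, this gives
\begin{equation}\label{dom}
|q|\sin^2\theta_{y,y'}\leq C\big(|z-y|^{-1}+|z-y'|^{-1}\big).
\end{equation}
The following is the main result of this section.

\begin{prop}\label{moments}
For any points $y_1,\dots,y_m\in\Gamma_-$ and $y_1',\dots,y_m'\in\Gamma_+$, not necessarily distinct,
\[
\int q\,\sin^2\big(\theta_{y_1,y_1'}+\dots+\theta_{y_m,y_m'}\big)=0.
\]
\end{prop}

\begin{proof}
For $1<s\leq2$ we have $G_1-G_2=s(s-1)I_{12}$. Indeed, as a function of $z$, the difference of the two sides is annihilated by $H_1$ and tends to $0$ at $\p\md$. Let $y\in\Gamma_-$ and $y'\in\Gamma_+$. Since $K_1(s;y,y')=K_2(s;y,y')$, Lemma \ref{limit} gives $\int qE_1(s;\cdot,y)E_2(s;\cdot,y')=0$. Letting $s\to1$, we obtain
\begin{equation}\label{poisson}
\int q\,P_yP_{y'}=0,\qquad y\in\Gamma_-,\quad y'\in\Gamma_+.
\end{equation}

Suppose first that the $2m$ points are distinct, and consider the real rational function
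\[
F(\zeta)=\prod_{k=1}^m\frac{\zeta-\alpha_k'}{\zeta-\alpha_k}.
\]
The function $P_y$ is a nonzero constant multiple of $\im(\zeta-\alpha)^{-1}$. By partial fractions, $\im F$ is a linear combination of the $P_{y_k}$, and $\im(1/F)$ is a linear combination of the $P_{y_k'}$. On the other hand,
\[
\im F\cdot\im(1/F)=-\sin^2(\arg F).
\]
So the identity follows from \eqref{poisson}. The general case follows by letting points coalesce, which is justified by \eqref{dom}, the inequality $|\sin\sum\theta_k|\leq\sum|\sin\theta_k|$ and Vitali's theorem.
\end{proof}

\section{Proofs of Theorems \ref{rigid} and \ref{class}}

We keep the notation of Section \ref{surf}. In both uniqueness statements we have to show that $q=0$.

For Theorem \ref{rigid} we use the energy $s=2$. Proposition \ref{moments} will show that the term of $K_2(2)-K_1(2)$ which is linear in $q$ vanishes. The next lemma, a form of Jensen's inequality, shows that what remains has a sign. We drop $s=2$ from the notation.

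\begin{lemma}\label{jensen}
Let $y\neq y'$ be points of $\p\md$ such that $K_1(y,y')=K_2(y,y')>0$. Then $E_j(\cdot,y')>0$, and
\[
\int E_1(\cdot,y)E_1(\cdot,y')\,\Big|\nabla\log\frac{E_2(\cdot,y')}{E_1(\cdot,y')}\Big|^2\leq2\int q\,E_1(\cdot,y)E_1(\cdot,y').
\]
\end{lemma}

\begin{proof}
The function $E_j(\cdot,y')$ is a nonnegative solution of $H_jE=0$. It is not identically zero because $K_j(y,y')>0$, so it is positive.

Fix $\chi\in C_0^\infty(\md)$ with $0\leq\chi\leq1$, and a point $z'\in\md\setminus\supp\chi$. Let $u_j=G_j(\cdot,z')$ and $v=\log(u_2/u_1)$. The equations $H_ju_j=0$ give
\[
H_1(u_1v)=u_1\big(|\nabla v|^2-2q\big)\quad\text{in }\md\setminus\{z'\}.
\]
Therefore the function
\[
U(z)=u_1(z)v(z)+2I_{11}(z,z')-\int G_1(z,\cdot)\,\chi\,u_1|\nabla v|^2
\]
satisfies $H_1U=(1-\chi)u_1|\nabla v|^2\geq0$ in $\md\setminus\{z'\}$.

Near $z'$ the difference $u_2-u_1$ is bounded, and hence so are $u_1v$ and $U$. Since $\rho^2\sigma_2$ is bounded, Harnack's inequality for $H_2$ holds with a uniform constant on disks of radius comparable to $\rho$. It follows that $u_2\geq c\rho^k$ for some $c,k>0$. With \eqref{green} this shows that $u_1v\to0$ at $\p\md$, and so $U\to0$ there. Applying the maximum principle to $U+\epsilon u_1$, which tends to $+\infty$ at $z'$, and letting $\epsilon\to0$, we conclude that $U\geq0$.

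We multiply this inequality by $\rho(z)^{-2}\rho(z')^{-2}$ and let $z\to y$, $z'\to y'$. The first term tends to $K_1\log(K_2/K_1)=0$. The limit of the second is given by Lemma \ref{limit}. In the third the integrand converges uniformly on $\supp\chi$, because \eqref{norm} is smooth. This gives the desired inequality with a factor $\chi$ on the left, and we let $\chi$ increase to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $g_1=g_{\mh}$, fix $y\in\Gamma_-$ and $y'\in\Gamma_+$, and put $\theta=\theta_{y,y'}$. For the hyperbolic metric, $E_1(2;z,y)$ is a positive constant times $\rho(z)^2/|z-y|^4$. In particular $K_1(2;y,y')>0$. By \eqref{sine}, for some $c>0$,
\[
E_1(\cdot,y)E_1(\cdot,y')=c\sin^4\theta=c\Big(\sin^2\theta-\frac14\sin^22\theta\Big).
\]
Proposition \ref{moments}, with $m=1$ and $m=2$, shows that the right hand side in Lemma \ref{jensen} is zero. Hence $E_2(\cdot,y')$ is a constant multiple of $E_1(\cdot,y')$. This positive function is annihilated by both $H_1$ and $H_2=H_1+2q$. Therefore $q=0$.
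\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose that $\Gamma_\pm$ do not interlace. Then neither do their closures, and so $\overline{\Gamma_+}$ lies in a single component of $\ms^1\setminus\overline{\Gamma_-}$. The two sets are thus contained in disjoint closed arcs, and uniqueness fails by Theorem \ref{main}.

Now suppose that they interlace. We work in the coordinate $\zeta$, and choose points $\alpha_1<\alpha_2<\alpha_3<\alpha_4$ which belong alternately to the two sets. For positive numbers $m_j$ with $m_1+m_3=m_2+m_4$, let
\[
\Phi(\zeta)=\sum_{j=1}^4(-1)^jm_j\log(\zeta-\alpha_j),\qquad\theta=\im\Phi.
\]
Then $\Phi'\prod_j(\zeta-\alpha_j)$ is a nonzero real polynomial of degree at most two. So $\theta$ has at most one critical point in the upper half-plane. If there is one, it is nondegenerate and depends smoothly on the parameters.

Assume that $q\neq0$ somewhere, say $q>0$ on an open set $O$. The other sign is treated in the same way. We first place a critical point in $O$. If $\zeta_0\in O$, the points $p_j=(\zeta_0-\alpha_j)^{-1}$ lie on a circle in cyclic order, so the chords $p_1p_3$ and $p_2p_4$ cross. That is,
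\[
m_1p_1+m_3p_3=m_2p_2+m_4p_4,\qquad m_1+m_3=m_2+m_4=1,
\]
for some $m_j>0$. This says that $\Phi'(\zeta_0)=0$.

We approximate the $m_j$ by rationals satisfying the same linear constraint, and clear denominators. We may thus assume that the $m_j$ are integers and that the critical point, still called $\zeta_0$, lies in $O$. The derivative of the critical value $\theta_0=\theta(\zeta_0)$ with respect to $\alpha_1$ is $m_1\im(\zeta_0-\alpha_1)^{-1}\neq0$. After moving $\alpha_1$ slightly, we may also assume that $\theta_0\notin\pi\mathbb Z$.

For every integer $k\geq1$, the function $k\theta$ is, up to sign, a sum of functions $\theta_{y,y'}$. So $\int q\sin^2k\theta=0$ by Proposition \ref{moments}. Any smooth, even, $\pi$-periodic function $\varphi$ with $\varphi(0)=0$ is of the form $\varphi(t)=\sum_kc_k\sin^2kt$, with $c_k$ rapidly decreasing. Since $|\sin k\theta|\leq k|\sin\theta|$ and $q\sin^2\theta$ is integrable, we conclude that
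\begin{equation}\label{level}
\int q\,\varphi(\theta)=0.
\end{equation}
For small $\epsilon>0$ we choose such a function $0\leq\varphi_\epsilon\leq1$ which is equal to $1$ within distance $\epsilon$ of the set $\pm\theta_0+\pi\mathbb Z$, and vanishes beyond distance $2\epsilon$. Then $|\sin\theta|\geq c>0$ on the support of $\varphi_\epsilon(\theta)$, with $c$ independent of $\epsilon$. We split \eqref{level} into three parts.

On a small neighborhood of $\zeta_0$ the function $q$ has a positive lower bound, and $\theta=\theta_0+\xi_1\xi_2$ in Morse coordinates. The contribution of this neighborhood is at least a constant times the area of $\{|\xi_1\xi_2|\leq\epsilon\}$ in it, and so it is at least $c\,\epsilon\log(1/\epsilon)$.

On a small half-disk around $\alpha_j$ we write $\zeta-\alpha_j=re^{i\beta}$. Modulo $\pi\mathbb Z$, the function $\theta$ is equal to $(-1)^jm_j\beta$ plus a smooth function of $\zeta$ which vanishes on the real axis. Hence $|\p_\beta\theta|\geq\frac12$ and $|\sin\theta|\leq C\sin\beta$ there. By the second inequality and \eqref{q}, $|q|\leq C/r$ on the support of $\varphi_\epsilon(\theta)$. By the first, for each $r$ this support occupies a set of angles of measure $O(\epsilon)$. So each half-disk contributes $O(\epsilon)$.

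At all other boundary points $\sin\theta\to0$. The rest of the support therefore lies in a fixed compact subset of $\md$ on which $\theta$ has no critical points. It also contributes $O(\epsilon)$.

For small $\epsilon$ these estimates contradict \eqref{level}. Hence $q=0$, and the map of Proposition \ref{conf} is an isometry.
\end{proof}

\end{document}
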